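\documentclass[a4paper,amsfonts,amssymb,amsmath,preprint,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\GT}{\mathcal G_T}
\newcommand{\FT}{\mathcal F_T}
\newcommand{\W}{\mathcal W}

\begin{document}

\title{Optimal entropy bounds from stability in Horndeski-like gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second law can constrain scalar-tensor theories directly on a cosmological background. In Horndeski-like gravity, which has kinetic couplings $\alpha$ to the metric and $\gamma$ to the Einstein tensor, such entropy bounds were compared with the stability conditions for one superpotential and a frozen second field. In this work we treat every potential, with both fields perturbed and matter included. A state function obeying the second law on all stable solutions exists if and only if $\alpha\geq0$ and $\gamma\geq0$. For $\alpha>0>\gamma$ we determine exactly the largest factor by which stable evolution can lower the horizon entropy. With one field this factor is always finite. With two fields it is finite precisely when the tensor speed is kept above $c_T^2=(3-\sqrt7)/2$, and below this value there is a stable subluminal Big Rip. Finally, the relative entropy loss never exceeds $5/3$ times the largest deviation of the large-scale gravitational slip from one. This constant is optimal.
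\end{abstract}

\maketitle

\section{Introduction}

Horndeski gravity \cite{Horndeski,KYY} is a standard setting for models of inflation and dark energy, and theoretical conditions are needed to reduce its large freedom. The absence of ghost and gradient instabilities is the most basic one. The second law for the apparent horizon is another \cite{Cruz}. In General Relativity with ordinary matter both follow from the null energy condition. They separate once higher derivative interactions are present. A ghost condensate, for instance, can stably increase the Hubble rate \cite{Creminelli}, and the consequences for de Sitter entropy have been debated \cite{Arkani,Jazayeri}.

For a scalar coupled to the Einstein tensor, the two conditions have mostly been studied separately. The area law holds if the total effective fluid obeys the null energy condition \cite{Huang}, and a linearized second law is known for Horndeski black holes \cite{Wang}. The obvious candidate for a holographic $a$-function fails to be monotonic at generic couplings \cite{LiLu}. On the dynamical side, Big Rip and Little Rip attractors were found in \cite{Matsumoto}. Gradient instabilities of the single-field model at negative coupling were described in \cite{Quiros}, and ghosts have been argued to obstruct phantom crossing in a scale-invariant variant \cite{Baghbani}.

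The closest work is that of de Boe, Santos and Levi Said \cite{dBSS}, who compared stability conditions with entropy bounds. They set $\delta\chi=0$ for the second scalar, neglected matter, and evaluated their bounds on the superpotential $W=\cos^{2/3}(3\phi/2)$ for $\phi\in[0.1,0.5]$. They also asked whether the ratio of gravitational slip to entropy obeys a bound like the one on $\eta/S$ \cite{KSS}. Their first-order formalism gives $\dot H=-W_\phi^2-W_\chi^2\leq0$, so it never produces a shrinking horizon. Here we remove these restrictions, find how much entropy a stable solution can lose, and obtain a slip to entropy bound.

We use the action of \cite{dBSS},
\begin{equation}\label{action}
\int d^4x\sqrt{|g|}\Big[\kappa(R-2\Lambda)-\tfrac12(\alpha g_{\mu\nu}-\gamma G_{\mu\nu})\nabla^\mu\phi\nabla^\nu\phi-\tfrac12(\nabla\chi)^2-V(\phi,\chi)\Big]+S_m ,
\end{equation}
with $\kappa=1/4$. Its Horndeski functions are $G_2=\alpha X-\Lambda/2$, $G_3=0$, $G_4=1/4$ and $G_5=-\gamma\phi/2$, where $X=-\frac12(\nabla\phi)^2$. The potential is an arbitrary smooth function. Matter consists of minimally coupled perfect fluids with $\rho+p\geq0$ and positive squared sound speeds. The background is a flat FRW universe with $H>0$.

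The work is arranged as follows. Section \ref{sec:pert} gives the stability conditions with all scalar modes included. Section \ref{sec:law} decides when an entropy obeying the second law exists, first for general shift-symmetric kinetic terms and then for (\ref{action}). Section \ref{sec:loss} contains the main result, the optimal bound (\ref{main}) on the entropy loss. Section \ref{sec:rip} applies it to phantom expansion, and section \ref{sec:slip} derives the slip to entropy bound. We conclude in section \ref{sec:concl}.

\section{Propagation of the scalar modes}\label{sec:pert}

Let us define
\begin{equation}
x:=\gamma\dot\phi^2,\qquad A:=\alpha+3\gamma H^2,\qquad h:=\dot\chi^2+\rho+p\geq0,\qquad \W:=H(1-x).
\end{equation}
The gravitational equations \cite{KYY,dBSS} can be written as
\begin{align}
3H^2(1-3x)&=\Lambda+\alpha\dot\phi^2+\dot\chi^2+2V+2\rho,\label{fried}\\
\dot\W&=-A\dot\phi^2-h.\label{ray}
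\end{align}
The scalar equations are $a^{-3}\frac{d}{dt}(a^3A\dot\phi)=-V_\phi$ and $\ddot\chi+3H\dot\chi=-V_\chi$. The tensor modes have kinetic and gradient coefficients $\GT=(1-x)/2$ and $\FT=(1+x)/2$, so that $c_T^2=(1+x)/(1-x)$.

For the scalar modes we use the result of Kobayashi, Tanahashi and Yamaguchi, equations (37) and (40)--(42) of \cite{KTY}. Represent each fluid by a derivatively coupled scalar $\sigma$, and let $\phi^I=(\phi,\chi,\sigma,\dots)$. In the spatially flat gauge the two-derivative part of the quadratic Lagrangian is $\frac12a^3[\mathcal K_{IJ}\delta\dot\phi^I\delta\dot\phi^J-a^{-2}\mathcal D_{IJ}\partial_i\delta\phi^I\partial_i\delta\phi^J]$, with
\begin{align}
\mathcal K_{IJ}&=\mathcal A_{IJ}+\frac{\mathcal B_I\mathcal B_J}{2\Theta^2}\Big(\tfrac12\mathcal A_{KL}\dot\phi^K\dot\phi^L+3H^2\GT\Big)-\frac{\dot\phi^K}{\Theta}\mathcal B_{(I}\mathcal A_{J)K},\\
\mathcal D_{IJ}&=\mathcal C_{IJ}-\frac{\mathcal J_{(I}\mathcal B_{J)}}{\Theta}+\frac1a\frac{d}{dt}\frac{a\,\mathcal B_I\mathcal B_J}{2\Theta}.
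\end{align}
In our case $\mathcal A_{IJ}$ and $\mathcal C_{IJ}$ are diagonal, and only the $\phi$ component of $\mathcal B_I$ is nonzero. Dropping the index $\phi$, we have
\begin{equation}
\mathcal A=A,\quad \mathcal J=A\dot\phi,\quad \mathcal C=A+2\gamma\dot H,\quad \mathcal B=-2\gamma H\dot\phi,\quad \Theta=\tfrac12H(1-3x).
\end{equation}
For $\chi$ one has $\mathcal A_{\chi\chi}=\mathcal C_{\chi\chi}=1$ and $\mathcal J_\chi=\dot\chi$. For a fluid $\mathcal J_\sigma=\mathcal C_{\sigma\sigma}\dot\sigma$ and $\mathcal C_{\sigma\sigma}\dot\sigma^2=\rho_\sigma+p_\sigma$.

Put $b:=\mathcal B/2\Theta$. Completing the squares, both matrices become diagonal in the variables $\delta\phi$, $\delta\chi-b\dot\chi\delta\phi$ and $\delta\sigma-b\dot\sigma\delta\phi$. The $\chi$ mode is healthy and luminal, and the fluids keep their sound speeds. The remaining mode has
\begin{equation}\label{KDgen}
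\mathcal K=\mathcal A(1-b\dot\phi)^2+6b^2H^2\GT,\qquad
\mathcal D=\mathcal C-2b\mathcal J+\frac1a\frac{d}{dt}(2a\Theta b^2)-b^2h .
\end{equation}
Inserting $b=-2\gamma\dot\phi/(1-3x)$ and eliminating $\dot H$ with (\ref{ray}) gives
\begin{align}
\mathcal K&=\frac{1-x}{(1-3x)^2}\big[A(1-x)+12\gamma H^2x\big],\label{K}\\
\mathcal D&=\frac{A(1-x)+4\gamma H^2x}{1-3x}+\frac{2\gamma(1-x)(3H\dot x-h)}{(1-3x)^2}.\label{D}
\end{align}
We call a solution \emph{stable} if $\GT,\FT,\mathcal K,\mathcal D>0$. The sound speed is $c_S^2=\mathcal D/\mathcal K$. Conditions of this kind for Horndeski gravity with fluids were obtained in \cite{DFT}.

Contracting $\mathcal D_{IJ}$ with $\dot\phi^I\dot\phi^J/2H^2$ and using equation (56) of \cite{KTY}, we find
\begin{equation}\label{FS}
\mathcal F_S:=\frac1a\frac{d}{dt}\Big(\frac{a\GT^2}{\Theta}\Big)-\FT=\frac{\dot\phi^2}{2H^2}\mathcal D+\frac{\GT^2}{2\Theta^2}h .
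\end{equation}
The condition $\mathcal F_S>0$ used in \cite{dBSS} is therefore weaker than $\mathcal D>0$ when $\dot\chi\neq0$.

To show that our bounds are optimal we need a supply of solutions, which the usual reconstruction of the potential provides \cite{Ellis}. Take any smooth $H(t)>0$ and $\dot\phi(t)\neq0$ on a compact interval, and define $h$ by (\ref{ray}). Suppose that $h>0$, or that $h\equiv0$. Omit matter, set $\chi(t)=\int\sqrt h\,dt$, and let $U(t)$ be the value of $V$ required by (\ref{fried}). With $\tau=\tau(\phi)$ the inverse of $\phi(t)$, choose
\begin{equation}\label{recon}
V(\phi,\chi)=U(\tau)-\big[\ddot\chi(\tau)+3H(\tau)\dot\chi(\tau)\big]\big[\chi-\chi(\tau)\big].
\end{equation}
The gravitational equations and the $\chi$ equation then hold. The $\phi$ equation follows from the Bianchi identity, since $\dot\phi\neq0$. Thus every such path is a solution for some potential, and $h\equiv0$ gives a single-field solution.

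\section{Second law and the coupling constants}\label{sec:law}

The correct entropy of a time-dependent horizon is not known in general, so we first allow every candidate. The argument does not need the special form (\ref{action}). Let the $G_i$ be arbitrary smooth functions of $X$, with a term linear in $\phi$ also allowed in $G_5$, and keep $\chi$, $V$ and matter as before. Equations (\ref{KDgen}), (\ref{FS}) and (\ref{recon}) remain valid, and (\ref{ray}) becomes \cite{KTY}
\begin{equation}
h=-\dot\phi\mathcal J-\mathcal B\ddot\phi-2\GT\dot H .
\end{equation}
The quantities $\GT,\Theta,\mathcal J,\mathcal B,\mathcal K$ depend only on the state $q=(H,\dot\phi)$. The quantities $(f_1,f_2,f_3):=(h,\mathcal D,\FT)$ are affine in $\dot q$,
\begin{equation}
f_i=c_i(q)+\vartheta_i(\dot q),
\end{equation}
where the functions $c_i$ and the one-forms $\vartheta_i$ do not involve $V$.

Let $\Omega$ be an open set of states with $\dot\phi\,\Theta\neq0$, each of which is visited by some stable solution. An \emph{entropy function} on $\Omega$ is a $C^1$ function $S(q)$ with $dS\neq0$ that is non-decreasing on all stable solutions in $\Omega$, for all potentials. It may depend on the couplings and on $\Lambda$. Its existence is governed by the sign of $\mu:=\min(c_1,c_2,c_3)$.

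\emph{If $\mu>0$ somewhere in $\Omega$, there is no entropy function.} At such a state every sufficiently small velocity $\dot q$ gives $f_i>0$, and by (\ref{recon}) it belongs to a stable solution. Using both $\dot q$ and $-\dot q$ forces $dS=0$. The same reasoning shows that any compact smooth path in the region $\mu>0$ is a stable solution if it is traversed slowly enough.

\emph{If $\Omega$ is simply connected and $\mu<0$ on $\Omega$, an entropy function exists on every connected, relatively compact open subset.} Take a smooth partition of unity $\lambda_i$ subordinate to the sets $\{c_i<0\}$, and put $\vartheta=\sum\lambda_i\vartheta_i$. On a stable solution
\begin{equation}
\vartheta(\dot q)\geq-\sum\lambda_ic_i>0,
\end{equation}
so $\vartheta$ vanishes nowhere. As in Carath\'eodory's construction of entropy \cite{Cara}, we now need an integrating factor. Kamke's theorem (Theorem 3 of \cite{HR}) states that a $C^r$ foliation of the plane has a $C^r$ first integral with nonzero gradient on every bounded open set. Since $\Omega$ is diffeomorphic to the plane, it applies to $\ker\vartheta$ and gives $dS=\lambda\vartheta$ with $\lambda\neq0$. Choosing the sign of $S$ so that $\lambda>0$, we obtain $\dot S>0$.

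It follows that \emph{no entropy function exists near a stable self-accelerating de Sitter solution}, by which we mean a state with $\mathcal J=0$, $\dot\phi\neq0$ and $\GT,\mathcal K,c_2,c_3>0$. Indeed, equations (18), (21) and (32) of \cite{KTY} give $\partial\mathcal J/\partial\dot\phi=\mathcal A$ and $\partial\mathcal J/\partial H=-3\mathcal B$. These cannot both vanish, since then $\mathcal K=0$. Hence $c_1=-\dot\phi\mathcal J$ is positive at arbitrarily close states, and there $\mu>0$. The tilted ghost condensate \cite{Creminelli} is the prototype of this behavior.

For the action (\ref{action}) we have $c_3=(1+x)/2$ and
\begin{equation}
c_1=-A\dot\phi^2,\qquad c_2=\frac{A(1-x)^2+4\gamma H^2x(1-3x)}{(1-3x)^2}.
\end{equation}
There are four cases.
\begin{itemize}
\item For $\gamma<0$, take $H$ large and $x$ close to $-1$. In this limit $A/H^2\to3\gamma$, $\mathcal K/H^2\to-3\gamma/4$ and $c_2/H^2\to-\gamma/4$. Thus $\mathcal K>0$ and $\mu>0$.
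\item For $\gamma>0>\alpha$, the states with $A=0$ and $0<x<1/3$ are stable self-accelerating solutions.
\item For $\gamma=0$ and $\alpha\leq0$ there are no stable solutions, since $\mathcal K=\alpha$.
\item In the remaining case $A>0$, and the known equation (\ref{ray}) shows at once that
\begin{equation}\label{S}
S:=\frac1{\W^2}=\frac1{H^2(1-x)^2}
\end{equation}
never decreases.
\end{itemize}
Leaving aside the couplings without stable solutions, an entropy function for the whole stable sector therefore exists if and only if
\begin{equation}\label{signs}
\alpha\geq0,\qquad\gamma\geq0 .
\end{equation}
Since $c_T\leq1$ requires $\gamma\leq0$, an exact second law and subluminal gravitational waves together force $\gamma=0$. This is the value selected by the flat-space positivity bounds in \cite{dBSS}, now obtained on the FRW background. The bound $\gamma\leq0$ found there from particle production concerns an entropy that depends on the history of one solution, so it does not conflict with (\ref{signs}).

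\section{Entropy loss of the apparent horizon}\label{sec:loss}

We now take $\alpha>0>\gamma$, where gravitational waves are subluminal and the exact second law fails. We ask how badly it can fail. We follow both the entropy (\ref{S}) and the area entropy $S_A:=H^{-2}$, of which the horizon entropy in \cite{dBSS} is a constant multiple. The two agree when $x=0$. The idea of integrating the gradient condition along a solution comes from the no-go theorems for nonsingular cosmologies \cite{LMR,Kob}.

Introduce $H_c^2:=\alpha/(3|\gamma|)$ and
\begin{equation}
y:=|\gamma|\dot\phi^2,\qquad s:=1-\frac{H_c^2}{H^2},\qquad m:=\frac h{H^2},\qquad u:=\frac{\W^2}{H_c^2}=\frac{(1+y)^2}{1-s}.
\end{equation}
Tensor stability means $y<1$, and $c_T^2=(1-y)/(1+y)$. With a prime for $d/d\ln a$, equations (\ref{ray}), (\ref{K}) and (\ref{D}) become
\begin{align}
(\ln u)'&=\frac{6ys-2m}{1+y},\label{u}\\
\mathcal K&=\frac{3|\gamma|H^2(1+y)}{(1+3y)^2}\big[4y-(1+y)s\big],\label{Ky}\\
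\mathcal D&=\frac{6|\gamma|H^2(1+y)}{(1+3y)^2}\Big[y'+\frac m3-\nu\Big],\qquad \nu:=(1+3y)\Big[\frac s2-\frac{2y}{3(1+y)}\Big].\label{Dy}
\end{align}
The mechanism can be read off from these equations. The entropy falls only if $s>0$. At large $s$, gradient stability forces $y$ to grow towards the tensor instability, unless $m$ compensates.

For $0<Y<1$ let
\begin{equation}
\mathcal R_n(Y):=\sup\frac{S(t_1)}{S(t_2)},
\end{equation}
taken over all potentials and all solutions that are stable and satisfy $y\leq Y$ on an interval $[t_1,t_2]$. For $n=1$ only $\phi$ is present. For $n=2$ the field $\chi$ and matter are allowed. We will prove that
\begin{equation}\label{main}
\mathcal R_1(Y)=Q_1(Y),\qquad
\mathcal R_2(Y)=\begin{cases}\max\{Q_1(Y),Q_2(Y)\},&Y<y_*,\\ \infty,&Y\geq y_*,\end{cases}
\end{equation}
and that $S_A(t_1)/S_A(t_2)$ obeys the same upper bounds. Here
\begin{equation}
Q_2(y):=\frac{3(1+y)^4}{3+2y-9y^2},\qquad y_*:=\frac{1+2\sqrt7}{9},
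\end{equation}
and $Q_1$ is the unique solution, with $Q_1(0^+)=1$, of
\begin{equation}\label{ode}
\frac{d\ln u}{dy}=f(y,u):=\frac{36y\,[u-(1+y)^2]}{(1+3y)\,[(3-y)u-3(1+y)^3]}
\end{equation}
in the region $u>u_0(y):=3(1+y)^3/(3-y)$. The threshold $y_*$ corresponds to $c_T^2=(3-\sqrt7)/2$.

We start with the properties of (\ref{ode}). The region $u>u_0$ is the region $\nu>0$, and there
\begin{equation}\label{fnu}
f=\frac{6ys}{(1+y)\nu}=\frac{36ys}{(1+3y)[3(1+y)s-4y]} .
\end{equation}
So (\ref{ode}) describes single-field motion with $\mathcal D=0$. For $y>0$ the function $f$ is positive and decreasing in $u$, and it diverges as $u\downarrow u_0$. The curve $u=Q_2(y)$ is the curve $s=\bar s(y)$, where
\begin{equation}\label{sbar}
\bar s(y):=\frac{4y(1+3y)}{3(1+y)^2},\qquad ys-\nu=\tfrac12(1+y)(\bar s-s).
\end{equation}
The function $\bar s$ increases, with $\bar s(y_*)=1$. For $0<y<y_*$ one has $Q_2>u_0$ and
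\begin{equation}\label{cross}
f(y,Q_2)=\frac6{1+y},\qquad
\frac{d\ln Q_2}{dy}-\frac6{1+y}=\frac{4(3y-1)(3y+2)}{(1+y)(3+2y-9y^2)} .
\end{equation}
Solutions of (\ref{ode}) therefore cross $Q_2$ only upwards for $y<1/3$, and only downwards for $y>1/3$.

To construct $Q_1$, solve (\ref{ode}) with $u(0)=1+\epsilon$. This solution cannot reach $u_0$, where $f$ diverges. It cannot blow up, since $f$ is bounded at large $u$. By (\ref{cross}) it stays above $Q_2$ on $[0,1/3]$. As $\epsilon\downarrow0$ these solutions decrease to a solution $Q_1$ with $Q_1(0^+)=1$, which extends to $y=1$ for the same reasons. It satisfies
\begin{equation}\label{small}
Q_2\leq Q_1\leq(1+y)^6\qquad(0\leq y\leq1/3),
\end{equation}
where the second inequality holds because $f\leq6/(1+y)$ above $Q_2$.

There is also a comparison principle. Suppose that $B(0)\geq1$, and that $B>u_0$ and $d\ln B/dy\geq f(y,B)$ for $y>0$. Then $Q_1\leq B$, because $\ln(Q_1/B)$ cannot increase where it is positive. In particular $Q_1$ is unique.

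We need one more property, namely $f(y,Q_1)\geq2/(1+y)$. By (\ref{fnu}) this can fail only if $y<1/3$ and
\begin{equation}
s>\frac{4y(1+3y)}{3(1+y)(1-3y)} .
\end{equation}
Where it fails, $s$ decreases with $y$ along $Q_1$, while the right-hand side increases. The inequality would then persist down to $y=0$ with $s(0^+)>0$, contradicting $Q_1(0^+)=1$. Hence $Q_1$ also solves (\ref{ode}) with $f$ replaced by $\tilde f:=\max\{f,2/(1+y)\}$.

We can now prove the upper bounds. Let $M$ be the claimed finite value of $\mathcal R_n(Y)$. Solve $d\ln B/dy=\tilde f(y,B)$ backwards from $B(Y)=M+\epsilon$. Since $\tilde f$ is non-increasing in $u$, the ratio $B/Q_1>1$ does not decrease towards smaller $y$. So $B$ exists on $[0,Y]$ with $B>u_0\geq1$, and $B/(1+y)^2$ is non-decreasing. For $n=2$ we also have $B\geq Q_2$. This follows from (\ref{small}) for $y\leq1/3$ and from the crossing direction in (\ref{cross}) for $y>1/3$. In that case $\tilde f(y,B)\leq6/(1+y)$.

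Consider $L:=\ln[u/B(y)]$ along a stable solution. Wherever $L\geq0$ we have $\nu>0$. Using (\ref{u}), (\ref{fnu}) and $y'>\nu-m/3$, we obtain
\begin{equation}
L'\leq\big[f(y,u)-\tilde f(y,B)\big]\nu-\frac m3\Big[\frac6{1+y}-\tilde f(y,B)\Big]\leq0 .
\end{equation}
The last bracket is non-negative for $n=2$, while $m=0$ for $n=1$. Therefore $L(t_2)\leq\max\{L(t_1),0\}$.

Let subscripts on $u$ and $y$ denote the times $t_1,t_2$. If $u_1\geq1$, the last inequality gives $u_2\leq B(y_2)u_1$. If $u_1<1$, then $s<0$ as long as $u<1$. By (\ref{u}), $u$ then never increases, and the same conclusion holds. Thus
\begin{equation}
\frac{S(t_1)}{S(t_2)}\leq B(Y),\qquad
\frac{S_A(t_1)}{S_A(t_2)}\leq(1+y_1)^2\frac{B(y_2)}{(1+y_2)^2}\leq B(Y).
\end{equation}
Letting $\epsilon\to0$ proves the upper bounds.

It remains to show that they are approached. For one field, solve (\ref{u}) with $m=0$ together with $y'=\nu+\eta$. At $\eta=0$ the graph of $Q_1$ is an orbit, and its part $\delta\leq y\leq Y-\delta$ is covered in finite time. By (\ref{Ky}), $\mathcal K>0$ is equivalent to $u(1-3y)<(1+y)^3$. This is trivial for $y\geq1/3$. For $0<y<1/3$ it follows from (\ref{small}) and $(1+y)^3(1-3y)<1$. For small $\eta>0$ the nearby orbit thus has $\mathcal K>0$ and $\mathcal D>0$, and (\ref{recon}) makes it a stable solution. Sending $\eta\to0$ and then $\delta\to0$ gives $\mathcal R_2\geq\mathcal R_1\geq Q_1(Y)$.

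For two fields consider the connected wedge
\begin{equation}\label{wedge}
0<y<Y,\qquad0<s<\min\{\bar s(y),1\}.
\end{equation}
In it $c_1=3H^2ys>0$, and $c_2>0$ by (\ref{Dy}) and (\ref{sbar}). Also $\mathcal K>0$, since $\bar s<4y/(1+y)$. Every slow path in the wedge is therefore a stable solution. The infimum of $u$ on the wedge is $1$. The supremum is $Q_2(Y)$ for $Y<y_*$ and is infinite otherwise. This completes the proof of (\ref{main}).

These solutions are subluminal. The first family has $c_S^2=O(\eta)$, and for slow paths $c_S^2\to(\bar s-s)/[4y/(1+y)-s]<1$. Imposing subluminality would therefore not improve (\ref{main}). Since $1\leq S_A/S<4$, the area entropy has the same threshold $y_*$.

Two explicit consequences are worth recording. First, by (\ref{cross}) the ratio $Q_2/(1+y)^6$ decreases from $1$ until $y=1/3$ and then increases. It equals $16/21$ at $y=1/2$ and $625/512$ at $y=3/5$. If $Q_1(Y)>Q_2(Y)$, the crossing direction gives $Q_1\geq Q_2$ on all of $[0,Y]$, and hence $Q_1(Y)\leq(1+Y)^6$. This is impossible for $Y\geq3/5$. So for $3/5\leq Y<y_*$ the optimal factor has the closed form
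\begin{equation}
\mathcal R_2=Q_2(Y)=\frac{12}{(1+c^2)^2(6c^2-2c^4-1)},\qquad c^2:=\frac{1-Y}{1+Y}.
\end{equation}

Second, $B=(1+y)^6$ is a comparison function on $[0,1/2]$, and it reaches $s=65/81>4/5$. Continue it to $y=1$ with
\begin{equation}
\frac{d\ln B}{dy}=\frac{36y}{(1+3y)(3-2y)} ,
\end{equation}
which is the value of $f$ at $s=4/5$. This slope exceeds $2/(1+y)$, so $s$ stays above $4/5$ and $B$ remains a comparison function. We find
\begin{equation}\label{210}
\mathcal R_1(Y)\leq Q_1(1)\leq(3/2)^6\,(5/8)^{12/11}\,2^{54/11}<210 .
\end{equation}
With one field, stability alone thus limits the entropy loss by a pure number, whatever the potential, the couplings and the duration.

\section{Phantom expansion}\label{sec:rip}

We keep $\alpha>0>\gamma$. Equation (\ref{210}) excludes every stable single-field solution on which $H$ diverges, including the Big Rip and the Little Rip. Adding matter with $|p|\leq\rho$ does not change this. In that case $\rho$ does not increase, so $m\leq2\rho(t_1)/H^2$. Moreover $\nu\geq s/2-1/3$ for $s\geq2/3$. Hence there is a value $u_b$ such that stability requires $y'>1/12$ whenever $u\geq u_b$. Since $(\ln u)'\leq3$, the quantity $\ln u-36y$ decreases there, and so $u\leq e^{36}\max\{u_1,u_b\}$.

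The field $\chi$ changes the outcome, although it has a standard kinetic term. Define $Z:=H/(1+y)^2$. Equations (\ref{u})--(\ref{Dy}) and (\ref{sbar}) give
\begin{equation}\label{cs}
c_S^2=\frac{\bar s-s-\frac23(\ln Z)'}{4y/(1+y)-s}.
\end{equation}
Fix $Y\in(y_*,1)$ and let $\varepsilon:=\frac32[\bar s(Y)-1]$, which lies in $(0,1/2)$. On a stable solution with $y\leq Y$, equation (\ref{cs}) and $Z\leq H$ imply
\begin{equation}
(Z^2)'<2\varepsilon Z^2+3H_c^2 .
\end{equation}
Integrating, $H=O(a^\varepsilon)$ as $a\to\infty$. If $\omega_{\rm eff}=-1-2\dot H/3H^2$ has a limit, that limit satisfies
\begin{equation}\label{eos}
\omega_{\rm eff}\geq-\bar s(Y)=-\tfrac23(1-c^2)(2-c^2)>-\tfrac43 .
\end{equation}

This bound is attained. Take the constants $y=Y$ and $m=3Y-\varepsilon(1+Y)>0$. Then (\ref{u}) is solved by
\begin{equation}\label{rip}
H^2=H_0^2\,(1+a^{2\varepsilon}),\qquad\chi=\sqrt m\,\ln a,\qquad H_0^2=\frac{3YH_c^2}{\varepsilon(1+Y)} .
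\end{equation}
This universe starts as de Sitter space and ends in a Big Rip at finite time. It has $\mathcal K>0$, because $s<1<4Y/(1+Y)$. It also has $0<(\ln Z)'<\varepsilon<\frac32(\bar s-s)$, so (\ref{cs}) gives $0<c_S^2<1$ at all times.

To obtain its potential we use $\chi$ as the clock, $\tau=\tau(\chi)$, and set
\begin{equation}
V=U(\tau)-\Big[a^{-3}\frac{d}{dt}(a^3A\dot\phi)\Big](\tau)\,\big[\phi-\phi(\tau)\big].
\end{equation}
The $\phi$ equation then holds, and the $\chi$ equation follows from the Bianchi identity. Since $\chi$ covers the real line, $V$ is smooth on the whole field space. Equation (\ref{fried}) gives $U+\Lambda/2>0$. Replacing the linear function of $\phi$ in $V+\Lambda/2$ by an exponential with the same value and slope therefore makes the total potential positive everywhere.

\section{Gravitational slip to entropy ratio}\label{sec:slip}

In the quasi-static approximation the large-scale slip is $\gamma_0=c_T^{-2}=(1-x)/(1+x)$ \cite{PS,dBSS}. We use this expression as the definition of $\gamma_0$, so the approximation enters only its interpretation. Let $\Delta$ be the maximum of $|\gamma_0-1|$ on $[t_1,t_2]$. We will show that for $\alpha>0$, any $\gamma$ and any potential, every stable solution obeys
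\begin{equation}\label{slip}
\frac{S(t_1)-S(t_2)}{S(t_1)}\leq\frac53\,\Delta ,
\end{equation}
and that the same holds for $S_A$. Whenever entropy is lost, the ratio of the slip to the relative loss is thus at least $3/5$.

For $\gamma\geq0$ the entropy $S$ does not decrease. If $\bar x$ is the maximum of $x$, then $S_A=(1-x)^2S$ loses at most the fraction $\bar x(2-\bar x)$. Since $\Delta=2\bar x/(1+\bar x)$, this is at most $9\Delta/8$.

For $\gamma<0$ let $Y$ be the maximum of $y$, so that $\Delta=2Y/(1-Y)\geq2Y$. There is nothing to prove if $Y\geq3/10$. Otherwise $\mathcal R_2=Q_1$ by (\ref{small}). The function $B=3/(3-10y)$ lies above $u_0$ for $0<y<3/10$, and
\begin{equation}
f(y,B)=\frac{12(4+17y+10y^2)}{(1+3y)(21+27y+10y^2)}<3<\frac{d\ln B}{dy}.
\end{equation}
The comparison principle gives $1-1/Q_1(Y)\leq10Y/3$, which proves (\ref{slip}) for both entropies.

The constant cannot be lowered for $S$, even with one field, because $Q_1\geq Q_2=1+\frac{10}3Y+O(Y^2)$ for small $Y$.

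It cannot be lowered for $S_A$ either. Fix $\delta\in(0,1)$ and take $Y$ small. Start at $y=Y$ and $s=(\delta-2)Y$, and evolve with $m=Y^2$ and $y'=-y/10$ until $y=2\delta Y/5$. During this stage $u$ changes by $O(Y^2)$, so $s=\delta Y-2y+O(Y^2)$. Up to $O(Y^2)$, the brackets in (\ref{Ky}) and (\ref{Dy}) are $6y-\delta Y$ and $\frac{47}{30}y-\frac12\delta Y$, and both are positive. The stage ends at $s=\delta Y/5+O(Y^2)$, inside the wedge (\ref{wedge}). From there a slow path reaches $s=\frac43Y+O(Y^2)$. The junction can be smoothed, since the velocities with $h,\mathcal D>0$ form an open convex set. As $S_A\propto1-s$, the relative loss is $(\frac{10}3-\delta)Y+O(Y^2)$, and $\delta$ is arbitrary.

As an illustration, suppose that the constraint $|c_T-1|\leq3\cdot10^{-15}$ from GW170817 \cite{GW} holds throughout some period. Then no stable evolution can lower the horizon entropy during it by more than about one part in $10^{14}$.

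\section{Conclusions and future directions}\label{sec:concl}

We have related stability to the second law in Horndeski-like gravity for arbitrary potentials, with both scalars perturbed and with matter present. An entropy function exists on the whole stable sector exactly when $\alpha,\gamma\geq0$. For general shift-symmetric kinetic terms its existence is controlled by the sign of one function $\mu$, and every stable self-accelerating solution is an obstruction.

For $\alpha>0>\gamma$ stability still implies a second law up to a factor, whose optimal value is (\ref{main}). With one field this factor is below $210$. With two fields it diverges at $c_T^2=(3-\sqrt7)/2$. Beyond that point the exact solution (\ref{rip}) is a stable subluminal Big Rip which saturates the bound (\ref{eos}) on the equation of state. The inequality (\ref{slip}) gives a slip to entropy bound of the kind sought in \cite{dBSS}, with the best possible constant.

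These statements are classical and concern flat FRW backgrounds. Stability here means the absence of ghost and gradient instabilities, as in \cite{dBSS}. Further requirements, such as the absence of tachyons or of strong coupling, would leave the upper bounds valid but might exclude the solutions that approach them. We have not included the entropy of matter inside the horizon, and the entropy functions of section \ref{sec:law} have no microscopic derivation. For general Horndeski functions we have also left open the borderline case in which the maximum of $\mu$ is zero. It would be interesting to settle this case, and to compute the optimal loss factor for other self-accelerating models such as the covariant Galileon.

\end{document}
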